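\documentclass[peerreview,a4paper,12pt]{IEEEtran}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{mydef}{Definition}
\newtheorem{mycor}{Corollary}
\newtheorem{myprop}{Proposition}
\newtheorem{mythe}{Theorem}
\newtheorem{mylem}{Lemma}
\newtheorem{mynot}{Notation}
\newtheorem{myrem}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\sloppy

\title{Fourier Analysis of One-Way Key Distillation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A long-standing question about the BB84 protocol is how much secret key can be extracted from it with one-way communication. The difficulty is that the general formula for this rate is regularized, and that processing the raw key in blocks does beat processing it bit by bit when the error rate is high. This paper gives a single letter condition under which blocks bring no gain. It determines the optimal one-way key rate of BB84 for every error rate up to $7\%$, and that of the six-state protocol up to $8\%$: the noisy preprocessing of Kraus, Gisin and Renner is exactly optimal.
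\end{abstract}

\section{Introduction}

In the BB84 protocol \cite{BB84}, Alice and Bob obtain two bit strings that disagree in a fraction $q$ of the positions, and they convert these strings into a secret key by public communication. Shor and Preskill \cite{ShorPreskill} showed that one-way communication suffices to obtain $1-2h_2(q)$ secret bits per sifted bit, where $h_2$ is the binary entropy in bits. Lo \cite{Lo} proved the analogous result for the six-state protocol \cite{Bruss}.

These rates are not optimal. Kraus, Gisin and Renner \cite{KGR,RGK} found that Alice gains by first flipping each of her bits independently with a small probability. This step is called \emph{noisy preprocessing}, and it raises the tolerable error rate of BB84 from $11\%$ to $12.4\%$ (see also \cite{RenesSmith,Woodhead}). If the eavesdropper were classical, the results of Csisz\'ar, K\"orner and Ahlswede \cite{CK,AC} would show that bitwise processing is optimal. For a quantum eavesdropper, the formula of Devetak and Winter \cite{DW} involves blocks of unbounded length. Smith, Renes and Smolin \cite{SRS} showed that this cannot be avoided in general: by adding a repetition code, they obtained a positive BB84 rate up to $12.9\%$. Further gains of this kind appear in \cite{KernRenes,TBR}.

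Upper bounds have been derived from symmetric extensions \cite{MCL}, from degradable extensions of the underlying channel \cite{SmithSmolin,KFG}, and from approximate degradability \cite{SSWR,LLS}. The last method determines the optimal rate up to an error $O(q^2\log\frac1q)$ as $q\to0$. None of these bounds meets the achievable rate. The usual sufficient conditions for additivity, namely degradability and the less noisy orders \cite{Watanabe,HGNW}, do not hold here, because each of them would make noisy preprocessing useless. To our knowledge, the optimal one-way rate of BB84 has not been determined at any $q>0$ at which a key can be produced.

This paper determines it for all $q\leq 7\%$. We prove a single letter condition that applies to every Bell-diagonal attack, and under which no one-way procedure, on blocks of any length, does better than noisy preprocessing. The condition also covers the six-state protocol for $q\leq8\%$ and the standard device-independent protocol for $q\leq 4.5\%$.

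Our approach has a parallel in the study of MAC polarization by Nasser and Telatar \cite{NT}. They decide by a single letter test whether an information inequality stays tight over arbitrarily many channel uses. Their key observation is that the Fourier transform exchanges the two basic ways of combining channels: adding independent variables becomes a product, and combining independent observations becomes a convolution. Both directions also appear here. The first turns the channels of Bob and of the eavesdropper into two Fourier multipliers, which can be compared letter by letter. The second turns the eavesdropper's quantum observation into classical noise on a conjugate bit, where a convexity argument is available.

Several ingredients are borrowed. The passage to the conjugate bit is the channel duality of Renes \cite{Renes}, which Hirche and Reeb \cite{HR} applied to information combining. We replace quantum side information by a classical variable using the integral formula of Frenkel \cite{Frenkel}, in the form given by Hirche and Tomamichel \cite{HT}. The inner product in Section \ref{secFirst} is that of a quantum $\chi^2$-divergence \cite{Temme}, whose tensorization was studied in \cite{CaoLu}. The telescoping sums go back to \cite{CK}, and the entropic treatment of hypercontractive inequalities to \cite{AG} (see also \cite{LCCV}).

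Section II introduces the model and states the main result. Sections III and IV bound the two terms into which the key rate splits, and Section IV ends with the applications to BB84 and to the six-state protocol. Section V extends the result to wiretap channels and to device-independent key distribution.

\section{Preliminaries}

All quantum systems are finite dimensional and all logarithms are natural. We write $h$ for the binary entropy, $S$ for the von Neumann entropy, and $H(\cdot|\cdot)$, $I(\cdot\,;\cdot|\cdot)$ and $D(\cdot\|\cdot)$ for the classical or quantum conditional entropy, mutual information and relative entropy. We let $p\star q:=p(1-q)+q(1-p)$. The uniform distribution on $\F_2^n$ is denoted by $\pi_n$.

\subsection{One-way key distillation}

\begin{mydef}
\label{defSource}
Let $0\leq q<\frac12$, let $w=(w_k)$ be a finite probability vector, and let $t_k\in[0,\frac12]$. For $x\in\F_2$, define
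$$\ket{\varphi_{k,x}}:=\sqrt{1-t_k}\,\ket0+(-1)^x\sqrt{t_k}\,\ket1\quad\text{and}\quad\rho_x:=\bigoplus_k w_k\proj{\varphi_{k,x}}.$$
A \emph{source with parameters $(q,w,t)$} consists of a uniform bit $X$ held by Alice, a bit $Y$ held by Bob and a quantum system $E$ held by the eavesdropper, such that $Y$ is the output of a $\mathrm{BSC}(q)$ with input $X$, and $E$ is in the state $\rho_x$ given $X=x$.
\end{mydef}

\begin{myrem}
\label{remBell}
Suppose that Alice and Bob share a Bell-diagonal state in which the bit error $k$ and the phase error $z$ have joint law $P(k,z)$, and that the eavesdropper holds a purification. If Alice measures in the computational basis and finds $x$, then Bob finds $x+k$ with probability $P(k)$, and the eavesdropper is left with $\ket k\otimes\sum_z(-1)^{xz}\sqrt{P(z|k)}\,\ket z$. This is a source with $q=P(k=1)$, $w_k=P(k)$ and $t_k=P(z=1|k)$, after relabeling $z$ if $t_k>\frac12$. Exchanging Alice and Bob gives the same parameters.
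\end{myrem}

\begin{mynot}
We write $X^n\longrightarrow(Y^n,E^n)$ when $X^n$ has an arbitrary law on $\F_2^n$ and each $X_j$ is sent independently through the two channels of Definition \ref{defSource}. No quantity below involves both $Y_j$ and $E_j$, so we take them to be independent given $X_j$.
\end{mynot}

The \emph{one-way key rate} $K$ is the largest rate at which Alice and Bob can distill a secret key from independent copies of the source, using local randomness and public messages from Alice to Bob. Devetak and Winter \cite{DW} proved that
\begin{equation}
\label{eqDW}
K=\lim_{n\to\infty}\frac1n\sup\big[I(U;Y^n|T)-I(U;E^n|T)\big],
\end{equation}
where $X^n$ is uniform and the supremum is over finite classical variables $T,U$ generated from $X^n$.

The next remark splits the problem into two parts.

\begin{myrem}
\label{remMain}
For a law $P$ on $\F_2^n$, let $X^n\sim P$ and $X^n\longrightarrow(Y^n,E^n)$, and define
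$$\Delta(P):=I(X^n;Y^n)-I(X^n;E^n).$$
The outputs depend on $(T,U)$ only through $X^n$. Therefore, $I(U;Y^n|T)=I(X^n;Y^n|T)-I(X^n;Y^n|T,U)$, and the same holds for $E^n$. Hence,
\begin{align}
I(U;Y^n|T)-I(U;E^n|T)&=\Ex\big[\Delta(P_{X^n|T})\big]-\Ex\big[\Delta(P_{X^n|T,U})\big]\nonumber\\
&\leq\max_P\Delta(P)-\min_P\Delta(P).\label{eqSplit}
\end{align}
We will show that both extrema are attained by product laws.
\end{myrem}

\subsection{Discrete Fourier transform on $\F_2^n$}

For $g:\F_2^n\to\mathbb R$, let
$$\hat g(\hat x):=2^{-n}\sum_x g(x)(-1)^{\langle\hat x,x\rangle}\quad\text{and}\quad\|g\|^2:=2^{-n}\sum_xg(x)^2=\sum_{\hat x}\hat g(\hat x)^2.$$
For $0\leq\theta\leq1$, let $\N_\theta(v|x)$ be the transition probability of $n$ independent uses of a $\mathrm{BSC}(\frac{1-\theta}2)$, and let $\N_\theta g(x):=\sum_v\N_\theta(v|x)g(v)$. This is a convolution, and
\begin{equation}
\label{eqMult}
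\widehat{\N_\theta g}(\hat x)=\theta^{|\hat x|}\hat g(\hat x),
\end{equation}
where $|\hat x|$ is the Hamming weight of $\hat x$.

\subsection{Useful notation}

For a source with parameters $(q,w,t)$, define:
\begin{itemize}
\item $\lambda:=1-2q$. This is the Fourier multiplier of Bob's channel.
\item $c_k:=4t_k(1-t_k)$, $\;c:=\sum_kw_kc_k$ and $b:=\sum_kw_k\sqrt{c_k}$. We will see that $\sqrt b$ acts as the Fourier multiplier of the eavesdropper's channel.
\item $\displaystyle s(p):=\sum_kw_k\,h\Big(\tfrac12-\tfrac12\sqrt{1-4c_kp(1-p)}\Big)$. This is $I(X;E)$ when $\mathbb P[X=1]=p$, because the $k$th mixture of pure states has determinant $c_kp(1-p)$.
\item $\chi:=s(\frac12)=\sum_kw_kh(t_k)$.
\item $f(p):=s(p)-h(q\star p)+h(q)$. This is $I(X;E)-I(X;Y)$ when $\mathbb P[X=1]=p$.
\item $R(p):=\ln2-h(q\star p)-\chi+s(p)=R(0)+f(p)$.
\end{itemize}
The rate of noisy preprocessing with flip probability $p$ is $R(p)$. It is obtained from \eqref{eqDW} by taking $T$ constant and letting $U$ be the output of a $\mathrm{BSC}(p)$ with input $X^n$.

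\subsection{Dominated sources}

\begin{mydef}
\label{defDom}
A source is \emph{Fourier dominated} if $b<1$ and
\begin{equation}
\label{eqC1}
\cosh\Big(\frac2\lambda\artanh\sqrt b\Big)\leq\frac2{1-b}.
\end{equation}
It is \emph{entropy dominated} if
\begin{equation}
\label{eqC2}
h(q)+\frac1{2e}\leq(1-c)\ln2.
\end{equation}
\end{mydef}

\subsection{Main result}

\begin{mythe}
\label{theMain}
Let a source be both Fourier dominated and entropy dominated. For every $n\geq1$, every joint law of finite classical variables $(T,U,X^n)$, and $X^n\longrightarrow(Y^n,E^n)$, we have
$$I(U;Y^n|T)-I(U;E^n|T)\leq n\max_{0\leq p\leq1/2}R(p).$$
In particular, $\displaystyle K=\max_{0\leq p\leq1/2}R(p)$.
\end{mythe}

We will deduce the following from Theorem \ref{theMain}:
\begin{itemize}
\item (Corollary \ref{corBB84}) For $q\leq0.07$, the optimal one-way key rate of BB84, in nats per sifted bit, is
\begin{equation}
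\label{eqBB84}
\max_{0\leq p\leq1/2}\Big\{\ln2-h(q\star p)-h(q)+h\Big(\tfrac12-\tfrac12\sqrt{1-16q(1-q)p(1-p)}\Big)\Big\}.
\end{equation}
\item (Corollary \ref{corSix}) For $q\leq0.08$, noisy preprocessing is optimal for the six-state protocol.
\item (Theorem \ref{theWiretap}) The wiretap channel associated with a source that satisfies both conditions has a single letter secrecy capacity.
\end{itemize}

\section{A sufficient condition for the optimality of the uniform law}
\label{secFirst}

In this section, we show that the uniform law maximizes $\Delta$ if the source is Fourier dominated. Write
$$\rho_x=\sigma+(-1)^x\Gamma,\quad\text{where}\quad\sigma:=\bigoplus_kw_k\begin{bmatrix}1-t_k&0\\0&t_k\end{bmatrix},\quad\Gamma:=\bigoplus_kw_k\sqrt{t_k(1-t_k)}\begin{bmatrix}0&1\\1&0\end{bmatrix}.$$
We restrict $E$ to the support of $\sigma$. For $x\in\F_2^n$, let $\rho_x:=\rho_{x_1}\otimes\ldots\otimes\rho_{x_n}$, and let $\rho_P:=\sum_xP(x)\rho_x$.

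For any state $\tau$ of full rank, we have $I(X^n;E^n)=\Ex\,D(\rho_{X^n}\|\tau)-D(\rho_P\|\tau)$. We also have $D(\rho_0\|\sigma)=D(\rho_1\|\sigma)=\chi$. Taking $\tau=\sigma^{\otimes n}$, and treating Bob's channel in the same way, we get
\begin{equation}
\label{eqGap}
\Delta(P)=nR(0)-D(P_{Y^n}\|\pi_n)+D(\rho_P\|\sigma^{\otimes n}).
\end{equation}
So we must show that Bob can tell $P$ from the uniform law at least as well as the eavesdropper can. The first lemma says that every test of the eavesdropper, seen as a function of $x$, has been smoothed by the multiplier $\sqrt b$.

\begin{mylem}
\label{lemTest}
Assume that $b>0$. Let $0\leq M\leq I$ be an operator on $E^n$, and let $O(x):=\tr(M\rho_x)$. There exists $g:\F_2^n\to\mathbb R$ such that $O=\N_{\sqrt b}\,g$ and $\|g\|^2\leq\tr(M\sigma^{\otimes n})$.
\end{mylem}
\begin{proof}
Let $\Sigma=\sigma^{\otimes n}$. For $\hat x\in\F_2^n$, let $\Gamma_{\hat x}$ be the tensor product whose $j$th factor is $\Gamma$ if $\hat x_j=1$ and $\sigma$ otherwise. We have $\rho_x=\sum_{\hat x}(-1)^{\langle\hat x,x\rangle}\Gamma_{\hat x}$, and so $\hat O(\hat x)=\tr(M\Gamma_{\hat x})$.

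Equip the Hermitian operators on $E^n$ with the inner product $(A,B):=\tr(\Sigma^{-1/2}A\Sigma^{-1/2}B)$. For $n=1$, a direct computation gives
$$(\sigma,\sigma)=1,\qquad(\sigma,\Gamma)=0,\qquad(\Gamma,\Gamma)=\sum_k2w_k\sqrt{t_k(1-t_k)}=b.$$
Therefore, the operators $\Gamma_{\hat x}$ are orthogonal and $(\Gamma_{\hat x},\Gamma_{\hat x})=b^{|\hat x|}$. Since $\hat O(\hat x)=(\Sigma^{1/2}M\Sigma^{1/2},\Gamma_{\hat x})$, we have
$$\sum_{\hat x}b^{-|\hat x|}\hat O(\hat x)^2\stackrel{(a)}{\leq}\tr\big(M\Sigma^{1/2}M\Sigma^{1/2}\big)\stackrel{(b)}{\leq}\tr(M\Sigma),$$
where (a) is Bessel's inequality, and (b) follows from $M\leq I$ and $\Sigma^{1/2}M\Sigma^{1/2}\geq0$. By \eqref{eqMult}, the function defined by $\hat g(\hat x)=b^{-|\hat x|/2}\hat O(\hat x)$ has the required properties.
\end{proof}

The second lemma is purely classical. It compares the multiplier $\sqrt b$ with Bob's multiplier $\lambda$.

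\begin{mylem}
\label{lemHyper}
Assume that $0<b<1$ and that \eqref{eqC1} holds. For every $n$, every law of $X^n$ and every $g:\F_2^n\to(0,\infty)$, we have
$$2\,\Ex\ln\N_{\sqrt b}\,g(X^n)\leq\ln\|g\|^2+D(P_{Y^n}\|\pi_n).$$
\end{mylem}
\begin{proof}
See Appendix \ref{appHyper}.
\end{proof}

We also need the direct part of the quantum Stein lemma \cite{HP}: if $\tau'$ has full rank and $r<D(\tau\|\tau')$, then there are operators $0\leq M_m\leq I$ such that $\tr(M_m\tau'^{\otimes m})\leq e^{-mr}$ for all large $m$, and $\tr(M_m\tau^{\otimes m})\to1$.

\begin{myprop}
\label{propMax}
If the source is Fourier dominated, then $\Delta(P)\leq nR(0)$ for every law $P$ on $\F_2^n$.
\end{myprop}
\begin{proof}
Let $D_Y=D(P_{Y^n}\|\pi_n)$ and $D_E=D(\rho_P\|\sigma^{\otimes n})$. By \eqref{eqGap}, it suffices to show that $D_E\leq D_Y$. We may assume that $D_E>0$, which implies that $b>0$.

Fix $0<r<D_E$ and let $\delta=e^{-mr/2}$. For large $m$, the Stein lemma gives tests $M_m$ on $E^{nm}$ with $\tr(M_m\sigma^{\otimes nm})\leq\delta^2$ and $\eta_m:=\tr(M_m\rho_P^{\otimes m})\to1$. Let $O$ and $g$ be as in Lemma \ref{lemTest} for the test $M_m$, and let $g'=|g|+\delta$. We have $\|g'\|\leq2\delta$ and $\N_{\sqrt b}\,g'\geq O+\delta$. Since $0\leq O\leq1$, the concavity of the logarithm gives $\ln(O+\delta)\geq(1-O)\ln\delta$.

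Now let $X^{nm}\sim P^{\otimes m}$, so that $\Ex\,O(X^{nm})=\eta_m$. We have
$$2(1-\eta_m)\ln\delta\leq2\,\Ex\ln\N_{\sqrt b}\,g'(X^{nm})\stackrel{(a)}{\leq}\ln(4\delta^2)+mD_Y,$$
where (a) follows from Lemma \ref{lemHyper}. This can be rewritten as $\eta_mr\leq D_Y+\frac{\ln4}m$. We conclude by letting $m\to\infty$ and then $r\to D_E$.
\end{proof}

\section{Sources for which independent flips are optimal}

In this section, we show that $\Delta$ is minimized by a product law if the source is entropy dominated. We first reduce this to a statement about one bit with quantum side information.

\begin{mynot}
Let $X$ be a bit with an arbitrary law, and let $F$ be a quantum system. Their joint state is $\proj0\otimes A+\proj1\otimes B$, where $A,B\geq0$ and $\tr(A+B)=1$. We call $F$ \emph{side information} on $X$. The outputs $Y$ and $E$ are always generated from $X$ alone.
\end{mynot}

\begin{mylem}
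\label{lemTel}
If $I(X;E|F)-I(X;Y|F)\leq\gamma$ for every bit $X$ and all side information $F$, then $-\Delta(P)\leq n\gamma$ for every law $P$ on $\F_2^n$.
\end{mylem}
\begin{proof}
Let $F_j=(E_1^{j-1},Y_{j+1}^n)$. We have
\begin{align*}
-\Delta(P)&=\sum_{j=1}^n\big[I(X^n;E_jF_j)-I(X^n;Y_jF_j)\big]=\sum_{j=1}^n\big[I(X^n;E_j|F_j)-I(X^n;Y_j|F_j)\big]\\
&\stackrel{(a)}{=}\sum_{j=1}^n\big[I(X_j;E_j|F_j)-I(X_j;Y_j|F_j)\big]\leq n\gamma,
\end{align*}
where (a) holds because $E_j$ and $Y_j$ are generated from $X_j$ alone.
\end{proof}

If $F$ is classical, then $I(X;E|F)-I(X;Y|F)$ is an average of values of $f$. However, the systems $F_j$ are quantum. The next two subsections deal with this for Bob's term and for the eavesdropper's term, respectively.

\subsection{Classical noise with quantum side information}

As long as only classical noise is added to $X$, quantum side information behaves like a random posterior probability.

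\begin{mylem}
\label{lemModel}
To every bit $X$ with side information $F$, one can associate a random variable $\xi\in[0,1]$ with the following properties:
\begin{enumerate}
\item If $N$ is an independent bit with $\mathbb P[N=1]=t$, then $H(X+N|F)=\Ex\,h(\xi\star t)$.
\item The least probability of error in guessing $X$ by measuring $F$ is $\Ex\min(\xi,1-\xi)$.
\item If $F'$ is obtained from $F$ by a quantum channel and $\xi'$ is associated with $F'$, then $\Ex\,\phi(\xi')\leq\Ex\,\phi(\xi)$ for every continuous convex function $\phi$ on $[0,1]$.
\end{enumerate}
\end{mylem}
\begin{proof}
See Appendix \ref{appModel}.
\end{proof}

\subsection{A pure state observation in the Fourier domain}

Lemma \ref{lemModel} does not apply to $E$ directly. It does apply after a Fourier transform, because observing $E$ then amounts to adding classical noise to a conjugate bit. Define
$$\Phi(X|F):=I(X;E|F)-c\,H(X|F).$$

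\begin{mylem}
\label{lemMono}
If $F'$ is obtained from $F$ by a quantum channel, then $\Phi(X|F)\leq\Phi(X|F')$.
\end{mylem}
\begin{proof}
The index $k$ in $E$ is classical and independent of $(X,F)$, so $\Phi$ is an average over $k$. We may therefore assume that $E$ is in the pure state $\ket{\varphi_x}$, with a single parameter $t$. Let $\theta=\langle\varphi_0|\varphi_1\rangle=1-2t$, so that $c=1-\theta^2$.

Let $\ket\alpha$ and $\ket\beta$ be unnormalized purifications of $A$ and $B$ on $FL$, where $L$ is an auxiliary system. Let $C$ be a qubit, and let $G$ be the marginal on $CL$ of the unit vector $\ket0_C\ket\alpha+\ket1_C\ket\beta$. For $0\leq z\leq1$, let $G_z$ be obtained from $G$ by multiplying its two off-diagonal blocks by $z$. If $Z$ denotes the operator $\mathrm{diag}(1,-1)$ on $C$, we have
\begin{equation}
\label{eqConv}
G_z=\tfrac{1+z}2\,G+\tfrac{1-z}2\,ZGZ.
\end{equation}

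The vector $\ket0_C\ket\alpha\ket{\varphi_0}+\ket1_C\ket\beta\ket{\varphi_1}$ has marginal $G_\theta$ on $CL$, and its marginal on $FE$ is the actual state of $FE$. Hence $S(EF)=S(G_\theta)$. The diagonal blocks of $G$ have the same nonzero eigenvalues as $A$ and $B$, so $S(XEF)=S(XF)=S(G_0)$. Therefore,
$$H(X|EF)=S(G_0)-S(G_\theta).$$

Now let $\hat X$ be a uniform bit whose side information is the system $CL$ in the state $Z^{\hat X}GZ^{\hat X}$, and let $\hat\xi$ be associated with it by Lemma \ref{lemModel}. Let $N$ be as in that lemma. By \eqref{eqConv}, the state of $CL$ is $G_0$, and given $\hat X+N$ it is $G_\theta$ or $ZG_\theta Z$. Thus $H(\hat X+N|CL)=\ln2-S(G_0)+S(G_\theta)$, and so
$$H(X|EF)=\ln2-\Ex\,h(\hat\xi\star t).$$
The case $t=0$ of the same argument gives $H(X|F)=\ln2-\Ex\,h(\hat\xi)$. We deduce that
\begin{equation}
\label{eqPhi}
\Phi(X|F)=\theta^2H(X|F)-H(X|EF)=\Ex\,\phi(\hat\xi)-c\ln2,
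\end{equation}
where $\phi(p):=h(p\star t)-\theta^2h(p)$. This function is convex, since
$$\phi''(p)=\theta^2\Big[\frac1{p(1-p)}-\frac1{(p\star t)(1-p\star t)}\Big]\geq0.$$
(This is the classical fact that a $\mathrm{BEC}(c)$ is less noisy than a $\mathrm{BSC}(t)$; see \cite{Nair}.)

Finally, dilate the channel from $F$ to $F'$ into an isometry from $F$ to $F'F''$. The images of $\ket\alpha$ and $\ket\beta$ are purifications for $F'$, with auxiliary system $LF''$. Therefore, in the computation \eqref{eqPhi} for $F'$, the side information on $\hat X$ is $CLF''$. Tracing out $F''$ returns the side information $CL$ that was used for $F$. The third property in Lemma \ref{lemModel} now gives $\Phi(X|F)\leq\Phi(X|F')$.
\end{proof}

\begin{mylem}
\label{lemSlope}
Let $\tilde s(p):=s(p)-c\,h(p)$. We have:
\begin{enumerate}
\item $\tilde s$ is concave on $[0,1]$, and $\tilde s(p')-\tilde s(p)\leq(p'-p)/e$ whenever $p\leq p'$.
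\item If $\varepsilon$ is the least probability of error in guessing $X$ from $F$, then $\Phi(X|F)\leq\tilde s(\varepsilon)$.
\end{enumerate}
\end{mylem}
\begin{proof}
If $F$ is classical, then $\Phi(X|F)=\Ex\,\tilde s(\mathbb P[X=1|F])$. Applying Lemma \ref{lemMono} to the channel that discards such an $F$ shows that $\tilde s$ is concave. As $p\to0$, we have $h(p)=p\ln\frac ep+o(p)$, and the $k$th entropy in the definition of $s(p)$ is $c_kp\ln\frac e{c_kp}+o(p)$. Hence,
$$\tilde s'(0)=\sum_kw_kc_k\ln\frac1{c_k}\leq\frac1e.$$
Together with concavity, this proves the first claim.

For the second, let $F'$ be the outcome of an optimal measurement, and let $\zeta=\mathbb P[X=1|F']$. We have $\Ex\min(\zeta,1-\zeta)=\varepsilon$. Since $\tilde s(p)=\tilde s(1-p)$, Lemma \ref{lemMono} and Jensen's inequality give
$$\Phi(X|F)\leq\Phi(X|F')=\Ex\,\tilde s\big(\min(\zeta,1-\zeta)\big)\leq\tilde s(\varepsilon).$$
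\end{proof}

\subsection{Quantum side information does not help}

\begin{myprop}
\label{propMin}
If the source is entropy dominated, then for every bit $X$ and all side information $F$, we have
$$I(X;E|F)-I(X;Y|F)\leq\max_{0\leq p\leq1/2}f(p).$$
\end{myprop}
\begin{proof}
Let $\psi(p):=c\,h(p)-h(p\star q)+h(q)$, so that $f=\tilde s+\psi$ and $\psi(p)=\psi(1-p)$. Let $\bar\psi$ be the least concave majorant of $\psi$ on $[0,\frac12]$. Let $\xi$ be as in Lemma \ref{lemModel}, and let $\varepsilon=\Ex\min(\xi,1-\xi)$. We have
\begin{align}
I(X;E|F)-I(X;Y|F)&=\Phi(X|F)+c\,H(X|F)-H(Y|F)+h(q)\nonumber\\
&\stackrel{(a)}{=}\Phi(X|F)+\Ex\,\psi\big(\min(\xi,1-\xi)\big)\stackrel{(b)}{\leq}\tilde s(\varepsilon)+\bar\psi(\varepsilon),\label{eqEnv}
\end{align}
where (a) follows from Lemma \ref{lemModel}, and (b) follows from Lemma \ref{lemSlope} and Jensen's inequality. If $\bar\psi(\varepsilon)=\psi(\varepsilon)$, the right hand side is $f(\varepsilon)$ and we are done.

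Otherwise, $\varepsilon$ belongs to an interval $(p_1,p_2)\subset[0,\frac12]$ on which $\bar\psi$ is affine and strictly larger than $\psi$, and the two functions agree at $p_1$ and $p_2$. We claim that $p_2=\frac12$. With $y=p(1-p)$, we have
$$\psi''(p)=-\frac cy+\frac{\lambda^2}{\lambda^2y+q(1-q)}.$$
This has the sign of $\lambda^2(1-c)y-cq(1-q)$, which is nondecreasing in $p$ on $(0,\frac12]$. Suppose that $p_2<\frac12$. The line that extends the affine piece lies above $\psi$ on $[0,\frac12]$ and touches it at the interior point $p_2$, so $\psi''(p_2)\leq0$. Hence $\psi$ is concave on $[0,p_2]$, and so it lies above its chord on $[p_1,p_2]$. This is a contradiction, and the claim follows.

Since $\bar\psi$ is concave and $\bar\psi(0)=0$, its slope on $[p_1,\frac12]$ is at most
$$2\psi(\tfrac12)=2\big(h(q)-(1-c)\ln2\big)\stackrel{(c)}{\leq}-\frac1e,$$
where (c) is \eqref{eqC2}. By Lemma \ref{lemSlope}, the function $\tilde s+\bar\psi$ is therefore nonincreasing on $[p_1,\frac12]$. We conclude that the right hand side of \eqref{eqEnv} is at most $\tilde s(p_1)+\psi(p_1)=f(p_1)$.
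\end{proof}

\vspace*{3mm}

We can now prove Theorem \ref{theMain}. Proposition \ref{propMax} gives $\max_P\Delta(P)\leq nR(0)$. Proposition \ref{propMin} and Lemma \ref{lemTel} give $-\min_P\Delta(P)\leq n\max_pf(p)$. Since $R(p)=R(0)+f(p)$, the inequality of the theorem follows from \eqref{eqSplit}. Noisy preprocessing attains this bound with uniform $X^n$, so \eqref{eqDW} gives $K=\max_pR(p)$.

\subsection{Special cases}

The \emph{optimal one-way key rate of a protocol} at error rate $q$ is the largest asymptotic rate, per sifted bit, that a one-way post-processing of the sifted strings can achieve against all attacks that produce this error rate. Any single attack gives an upper bound on it. By Remark \ref{remBell}, the direction of the communication does not matter in the next two corollaries.

\begin{mycor}
\label{corBB84}
For $0\leq q\leq0.07$, the optimal one-way key rate of BB84 is given by \eqref{eqBB84}.
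\end{mycor}
\begin{proof}
The rate \eqref{eqBB84} is achievable against general attacks \cite{KGR,RGK,RenesSmith,Woodhead}. For the converse, consider the attack in which the bit error and the phase error are independent, each with probability $q$. It produces the error rate $q$ in both bases. In either basis, it gives a source with $t_k=q$, for which $\max_pR(p)$ is \eqref{eqBB84}. Here $c=4q(1-q)$ and $b=\sqrt c$. Appendix \ref{appNum} shows that both conditions of Theorem \ref{theMain} hold.
\end{proof}

\begin{mycor}
\label{corSix}
For $0\leq q\leq0.08$, the optimal one-way key rate of the six-state protocol is $\max_pR(p)$, computed with $w=(1-q,q)$ and $t=\big(\frac q{2(1-q)},\frac12\big)$.
\end{mycor}
\begin{proof}
This rate is achievable against general attacks \cite{KGR,RGK}. For the converse, consider the depolarizing attack, in which each of the three nontrivial errors has probability $q/2$. By Remark \ref{remBell}, it gives the stated source in each of the three bases. Here $b=q+\sqrt{q(2-3q)}$ and $c=q+\frac{q(2-3q)}{1-q}$. Appendix \ref{appNum} shows that both conditions hold.
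\end{proof}

\begin{myrem}
If $q>0$ and $c>0$, then $f(p)=c\,p\ln\frac1p+O(p)$ is positive for small $p$. The optimal rate is therefore strictly larger than the Shor--Preskill rate, although the difference is small. For BB84 at $q=0.05$, it is about $10^{-6}$ bits.
\end{myrem}

\section{Generalization to other key distribution problems}

The inequality of Theorem \ref{theMain} does not require $X^n$ to be uniform. It therefore also applies when Alice chooses the inputs.

\begin{mythe}
\label{theWiretap}
Consider the wiretap channel whose legitimate channel is a $\mathrm{BSC}(q)$ and whose eavesdropper receives $\rho_x$. If \eqref{eqC1} and \eqref{eqC2} hold and $b<1$, then its secrecy capacity is $\max_pR(p)$.
\end{mythe}
\begin{proof}
The secrecy capacity is $\lim_n\frac1n\sup[I(U;Y^n)-I(U;E^n)]$, where the supremum is over all joint laws of $(U,X^n)$ \cite{Devetak,CWY}. Apply Theorem \ref{theMain} with $T$ constant.
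\end{proof}

In the standard device-independent protocol \cite{Pironio}, the parties test only the CHSH value $\mathcal S$ and the error rate $q$. The public messages are sent by the party whose key measurement is also used in the CHSH test, and we call this party Alice.

\begin{mycor}
\label{corDI}
Let $0\leq q\leq0.045$ and $\mathcal S=2\sqrt2(1-2q)$. The optimal one-way key rate of this protocol is $\max_pR(p)$, computed with the single parameter $t=\frac12-\frac12\sqrt{\mathcal S^2/4-1}$.
\end{mycor}
\begin{proof}
This rate is achievable \cite{Ho}. In the attack of \cite{Pironio}, the parties share a Bell-diagonal state with no bit errors and with phase error probability $t$. Their key measurements are in the computational basis, and Bob's outcome is flipped with probability $q$. This attack produces the values $\mathcal S$ and $q$, and it gives the stated source. Here $c=8q(1-q)$ and $b=\sqrt c$. Appendix \ref{appNum} shows that both conditions hold.
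\end{proof}

\section{Discussion and Conclusion}

The two conditions of Theorem \ref{theMain} depend only on the three numbers $q$, $b$ and $c$. When they hold, the regularized formula \eqref{eqDW} reduces to a maximization over one real variable, and there is nothing to gain from designing block codes for the preprocessing step.

The conditions are sufficient, and we do not claim that they are necessary. Some restriction on $q$ is unavoidable, because \eqref{eqBB84} vanishes above $12.4\%$ while the optimal rate is positive up to at least $12.9\%$ \cite{SRS}. The optimal rate of BB84 above $7\%$ remains open, and so does the error rate at which blocks start to help. Our results also do not cover two-way post-processing, or the private capacity of the underlying quantum channel when Alice may send entangled states.

\appendices

\section{Proof of Lemma \ref{lemHyper}}
\label{appHyper}

We write $\N$ for $\N_{\sqrt b}$. We will repeatedly use the Gibbs variational inequality
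\begin{equation}
\label{eqGibbs}
\Ex_Q[\ell]\leq D(Q\|Q')+\ln\Ex_{Q'}[e^\ell],
\end{equation}
which holds for any two laws $Q,Q'$ and any real function $\ell$. We need the following three lemmas.

\begin{mylem}
\label{lemSinh}
Let $0<b<1$ and $0<\lambda\leq1$. Condition \eqref{eqC1} is equivalent to
\begin{equation}
\label{eqSinh}
2\sinh^2\frac u\lambda\leq\Big(1+\frac1b\Big)\sinh^2u\quad\text{whenever }|u|\leq\artanh\sqrt b.
\end{equation}
In particular, it remains true if $b$ is decreased or $\lambda$ is increased within these ranges.
\end{mylem}
\begin{proof}
Since $u\coth u$ is increasing for $u>0$, the ratio $\sinh(u/\lambda)/\sinh u$ is nondecreasing for $u>0$. Hence \eqref{eqSinh} holds if and only if it holds at $u=\artanh\sqrt b$. At this point, $\sinh^2u=\frac b{1-b}$, and the inequality reads $\cosh\frac{2u}\lambda-1\leq\frac{1+b}{1-b}$, which is \eqref{eqC1}. The last claim can be read from \eqref{eqSinh}.
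\end{proof}

\begin{mylem}
\label{lemOne}
Lemma \ref{lemHyper} holds for $n=1$.
\end{mylem}
\begin{proof}
By homogeneity, we may assume that $g(v)=1+a(-1)^v$ with $|a|<1$. Let $u=\artanh(a\sqrt b)$ and $m=\Ex(-1)^X$. We have $\N g(x)=e^{u(-1)^x}/\cosh u$ and $\|g\|^2=1+\frac1b\tanh^2u$. Therefore,
\begin{align*}
2\,\Ex\ln\N g(X)-\ln\|g\|^2&=2mu-\ln\Big(1+\big(1+\tfrac1b\big)\sinh^2u\Big)\\
&\stackrel{(a)}{\leq}2mu-\ln\cosh\frac{2u}\lambda\stackrel{(b)}{\leq}D(P_Y\|\pi_1),
\end{align*}
where (a) follows from \eqref{eqSinh}, and (b) follows from \eqref{eqGibbs} with $\ell(y)=\frac{2u}\lambda(-1)^y$, because $\Ex(-1)^Y=\lambda m$.
\end{proof}

\begin{mylem}
\label{lemEnt}
Let $(X,V)$ be a pair of bits such that $V$ takes both values with positive probability, and let $Y$ be the output of a $\mathrm{BSC}(q)$ with input $X$. We have
$$H(Y)-H(V)\leq2\Big(\Ex\ln\frac1{\N(V|X)}-H(V|X)\Big).$$
\end{mylem}
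\begin{proof}
The expression in parentheses is $d:=\Ex\,D\big(P_{V|X}\|\N(\cdot|X)\big)$. Let $g=\sqrt{2P_V}$, so that $\|g\|=1$. By \eqref{eqGibbs} applied for each value of $X$, and then by Lemma \ref{lemOne}, we have
$$\ln2-H(V)=2\,\Ex\ln g(V)\leq2d+2\,\Ex\ln\N g(X)\leq2d+\ln2-H(Y).$$
\end{proof}

\vspace*{3mm}

We now prove Lemma \ref{lemHyper} for general $n$. Given $X^n=x$, draw $V^n$ independently of $Y^n$ according to the law $\N(v|x)g(v)/\N g(x)$, which has full support. Let
$$d:=\Ex\ln\frac1{\N(V^n|X^n)}-H(V^n|X^n).$$
By the choice of this law, $\Ex\ln\N g(X^n)=\Ex\ln g(V^n)-d$. Moreover, \eqref{eqGibbs} gives $2\,\Ex\ln g(V^n)\leq\ln\|g\|^2+n\ln2-H(V^n)$. Since $D(P_{Y^n}\|\pi_n)=n\ln2-H(Y^n)$, it remains to show that $H(Y^n)-H(V^n)\leq2d$.

Let $U_j=(V_1^{j-1},Y_{j+1}^n)$. Given $U_j$, the bit $Y_j$ is still the output of a $\mathrm{BSC}(q)$ with input $X_j$. Therefore,
\begin{align*}
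H(Y^n)-H(V^n)&=\sum_{j=1}^n\big[H(Y_j,U_j)-H(V_j,U_j)\big]=\sum_{j=1}^n\big[H(Y_j|U_j)-H(V_j|U_j)\big]\\
&\stackrel{(a)}{\leq}2\sum_{j=1}^n\Big(\Ex\ln\frac1{\N(V_j|X_j)}-H(V_j|X_j,U_j)\Big)\\
&\stackrel{(b)}{\leq}2\sum_{j=1}^n\Big(\Ex\ln\frac1{\N(V_j|X_j)}-H(V_j|X^n,V_1^{j-1})\Big)=2d.
\end{align*}
Here (a) follows from Lemma \ref{lemEnt}, applied for each value of $U_j$. Step (b) holds because $H(V_j|X_j,U_j)\geq H(V_j|X^n,U_j)$, and because $Y^n$ is independent of $V^n$ given $X^n$.

\section{Proof of Lemma \ref{lemModel}}
\label{appModel}

Let $M_+$ denote the positive part of a Hermitian operator $M$. We use the following formula \cite{Frenkel,HT}: for two states $\tau$ and $\tau'$,
\begin{equation}
\label{eqFrenkel}
D(\tau\|\tau')=\int_1^\infty\Big(\frac{\tr(\tau-\gamma\tau')_+}\gamma+\frac{\tr(\tau'-\gamma\tau)_+}{\gamma^2}\Big)d\gamma.
\end{equation}
The same formula holds for probability densities, with an integral in place of the trace.

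Define $J(z):=\tr\big(B-z(A+B)\big)_+$ for $z\in\mathbb R$. This function is convex. It equals $\tr B-z$ for $z\leq0$, and it vanishes for $z\geq1$. Its second derivative, in the sense of distributions, is therefore a probability measure on $[0,1]$. If $\xi$ has this law, then $J(z)=\Ex(\xi-z)_+$ and $\Ex\,\xi=\tr B$. We claim that
\begin{equation}
\label{eqPos}
\tr(\alpha A+\beta B)_+=\Ex\big(\alpha(1-\xi)+\beta\xi\big)_+\quad\text{for all }\alpha,\beta\in\mathbb R.
\end{equation}
If $\beta>\alpha$, then $(\alpha,\beta)$ is a positive multiple of some $(-z,1-z)$, and \eqref{eqPos} is the identity for $J$. If $\beta<\alpha$, we reduce to this case using $\tr M_+=\tr M+\tr(-M)_+$. The case $\alpha=\beta$ is immediate.

\begin{enumerate}
\item Let $X'$ be a bit with $\mathbb P[X'=1|\xi]=\xi$, and take $N$ independent of $(X',\xi)$. Then $X'+N$ has the same law as $X+N$. The quantity $I(X+N;F)$ is an average of relative entropies between states that are linear combinations of $A$ and $B$. The quantity $I(X'+N;\xi)$ is the same average, for the densities obtained by replacing $A$ and $B$ with $1-\xi$ and $\xi$. By \eqref{eqFrenkel} and \eqref{eqPos}, the two quantities are equal. Hence $H(X+N|F)=H(X'+N|\xi)=\Ex\,h(\xi\star t)$.
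\item The least probability of error is
$$\min_{0\leq M\leq I}\big[\tr(AM)+\tr(B(I-M))\big]=\tr B-\tr(B-A)_+=\Ex\big[\xi-(2\xi-1)_+\big]=\Ex\min(\xi,1-\xi).$$
\item A quantum channel preserves $\tr M$ and does not increase $\tr M_+$. Therefore, $\Ex\,\xi'=\Ex\,\xi$ and $\Ex(\xi'-z)_+\leq\Ex(\xi-z)_+$ for all $z$. Every continuous convex function on $[0,1]$ is a uniform limit of functions that are the sum of an affine function and a nonnegative combination of the functions $(\,\cdot-z)_+$. The claim follows.
\end{enumerate}

\section{Verification of the conditions}
\label{appNum}

In each of Corollaries \ref{corBB84}, \ref{corSix} and \ref{corDI}, both conditions hold at $q=0$. On the stated range, $b$, $c$ and $h(q)$ increase with $q$, and $\lambda$ decreases. By Lemma \ref{lemSinh}, it suffices to check both conditions at the largest value of $q$, with $b$ and $c$ replaced by upper bounds. In the following table, the left hand sides are rounded up and the right hand sides are rounded down.

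\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
Protocol & $q$ & $\lambda$ & bound on $b$ & bound on $c$ & Condition \eqref{eqC1} & Condition \eqref{eqC2}\\
\hline
BB84 & $0.07$ & $0.86$ & $0.5103$ & $0.2604$ & $4.080<4.084$ & $0.438<0.512$\\
Six-state & $0.08$ & $0.84$ & $0.4553$ & $0.2331$ & $3.590<3.671$ & $0.463<0.531$\\
CHSH & $0.045$ & $0.91$ & $0.5864$ & $0.3438$ & $4.658<4.835$ & $0.368<0.454$\\
\hline
\end{tabular}
\end{center}

\end{document}
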